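\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2.0cm]{geometry}
\numberwithin{equation}{section}

\def\id{\operatorname{id}}
\def\tr{\operatorname{tr}}
\def\Z{\mathbb{Z}}
\newcommand{\ep}{\varepsilon}

\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[thm]{Definition}

\begin{document}

\begin{abstract}
Deeley, Killough and Whittaker proved that a Smale space is $H$-equivalent to a given shift of finite type precisely when it is a shift of finite type in the same shift equivalence class. We give an elementary proof. The matrices of a shift equivalence are found by counting the points of a correspondence that have a prescribed past and a prescribed future. Conversely, an intertwining matrix gives a correspondence whose points consist of a past and a future joined by one edge. The proof does not use Krieger's classification theorem, graph coverings or fibre products, and it needs no recurrence hypothesis.
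\end{abstract}

\title[Correspondences and shift equivalence]{Correspondences and shift equivalence: a counting proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\maketitle

\section{Introduction}

Ruelle's Smale spaces \cite{Rue} are compact dynamical systems with contracting and expanding local coordinates. The totally disconnected ones are the shifts of finite type, whose theory is largely written in terms of matrices. To carry that theory over to other Smale spaces, Deeley, Killough and Whittaker \cite{DKW} replaced matrices by \emph{correspondences}. These are diagrams of Smale spaces
\begin{equation}\label{corr}
(X,\varphi) \xleftarrow{\ \pi_u\ } (M,\mu) \xrightarrow{\ \pi_s\ } (Y,\psi)
\end{equation}
in which $\pi_u$ is a u-bijective factor map and $\pi_s$ is an s-bijective factor map. A correspondence acts on Putnam's stable and unstable homology groups \cite{put}. Two Smale spaces are \emph{$H$-equivalent} when there are correspondences in both directions whose actions are mutually inverse. The main theorem of \cite{DKW} says that this relation extends Williams' shift equivalence \cite{Wil}.

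\begin{thm}[{\cite[Theorem 5.18]{DKW}}]\label{mainThm}
For a shift of finite type $(\Sigma,\sigma)$ and a Smale space $(X,\varphi)$, the following are equivalent:
\begin{enumerate}
\item $(\Sigma,\sigma)$ and $(X,\varphi)$ are $H$-equivalent;
\item $(X,\varphi)$ is a shift of finite type and is shift equivalent to $(\Sigma,\sigma)$.
\end{enumerate}
\end{thm}

The purpose of this paper is to give a simpler proof. The only earlier proof known to us is the original one. There, (1) implies (2) by way of the order structure on dimension groups and Krieger's classification theorem \cite[Theorem 7.5.8]{LM}. The converse starts from the graph constructed in the proof of \cite[Theorem 8.3.8]{LM}. It applies Putnam's theorem that graph coverings give s- and u-bijective maps \cite[Theorem 2.5.17]{put} and his formulas for the induced maps \cite[Theorems 3.4.4 and 3.5.5]{put}. Finally, it corrects for the lag by composing correspondences through a fibre product.

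We replace these steps by one observation: the matrix of a correspondence counts points. Suppose $X$ and $Y$ in \eqref{corr} are edge shifts. Prescribe the future of $\pi_u(m)$ from time $0$, starting at a vertex $v$, and the past of $\pi_s(m)$ up to time $-n$, ending at a vertex $w$. Let $(F_n)_{wv}$ be the number of such points $m\in M$. For large $n$, the matrix $F_n$ gives both maps on homology. It also intertwines the adjacency matrices, because the gap between past and future can be lengthened at either end.

The same observation shows how to realize a given intertwining matrix $F$: take $M$ to contain $F_{wv}$ points for each past ending at $w$ and each future starting at $v$. The bijectivity conditions and the induced maps can then be read off from the definition of $M$. Reducible shifts need no extra care, whereas the realization theorem \cite[Theorem 4.6]{DKW} is stated for irreducible graphs.

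Several ingredients come from earlier work. The dynamics on our space $M$ is defined by the bijection of paths used in Parry's finite equivalence theorem (\cite{Par}, \cite[Section 8.3]{LM}), and $M$ is conjugate to the edge shift constructed there. The gain lies in the choice of coordinates, which are in the spirit of Nasu's textile systems \cite{Nas}. Killough and Putnam \cite{KP} counted intersections of stable and unstable sets, and transported the counts along resolving maps, in order to construct the Bowen measure. Multiplying by a power of the adjacency matrix to leave an inductive limit, as we do in Section \ref{sec:H}, is also a step in the usual proof of Krieger's theorem.

Section \ref{prelims} recalls the definitions and lists the background facts that we use. Section \ref{sec:corr} reduces Theorem \ref{mainThm} to shifts of finite type and then passes from correspondences to matrices and back. Section \ref{sec:equiv} deduces the theorem. It also recovers the finite equivalence theorem in the form stated in \cite[Theorem 1.1]{DKW}.

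\section{Preliminaries}\label{prelims}

The material in this section is standard and can be found in \cite{put}. Each statement about stable sets in this paper has a mirror image, obtained by reversing time. This exchanges s and u, reverses edges and transposes matrices. We use mirror images without separate proof.

\subsection{Smale spaces}

A \emph{Smale space} $(X,\varphi)$ is a homeomorphism $\varphi$ of a compact metric space $(X,d)$, together with a continuous bracket $[x,y]\in X$ defined for $d(x,y)\le\ep_X$. The identities
\[
[x,x]=x,\qquad [x,[y,z]]=[x,z],\qquad [[x,y],z]=[x,z],\qquad \varphi[x,y]=[\varphi(x),\varphi(y)]
\]
must hold wherever they make sense, and there must be a constant $0<\lambda<1$ such that
\begin{itemize}
\item[C1] $d(\varphi(x),\varphi(y))\le\lambda d(x,y)$ whenever $[x,y]=y$;
\item[C2] $d(\varphi^{-1}(x),\varphi^{-1}(y))\le\lambda d(x,y)$ whenever $[x,y]=x$.
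\end{itemize}

The \emph{stable set} $X^s(x)$ consists of the points forward asymptotic to $x$, and the \emph{unstable set} $X^u(x)$ of the points backward asymptotic to $x$. If $x$ and $y$ are close, then $[x,y]\in X^s(x)\cap X^u(y)$. For $0<\ep\le\ep_X$, the local stable set $X^s(x,\ep)=\{y \mid d(x,y)\le\ep,\ [x,y]=y\}$ is compact, and
\begin{equation}\label{stableUnion}
X^s(x)=\bigcup_{k\ge0}\varphi^{-k}\big(X^s(\varphi^k(x),\ep)\big).
\end{equation}
For small $\ep$, the product $X^u(x,\ep)\times X^s(x,\ep)$ is homeomorphic to a neighbourhood of $x$. See \cite[Section 2.1]{put} for these facts.

All graphs $G=(G^0,G^1,i,t)$ are finite and directed, without sources or sinks. The entry $(A_G)_{vw}$ of the adjacency matrix is the number of edges from $v$ to $w$. We write $\Sigma_G$ for the space of bi-infinite paths $(x_k)_{k\in\Z}$ in $G$, with $\sigma(x)_k=x_{k+1}$. A \emph{shift of finite type} is a system conjugate to some $(\Sigma_G,\sigma)$. These are exactly the totally disconnected Smale spaces \cite[Theorem 2.2.8]{put}. The shifts $(\Sigma_G,\sigma)$ and $(\Sigma_H,\sigma)$ are \emph{shift equivalent} if there are nonnegative integer matrices $R$ and $S$, and an integer $l\ge1$, with
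\begin{equation}\label{SE}
RA_G=A_HR,\qquad SA_H=A_GS,\qquad SR=A_G^l,\qquad RS=A_H^l.
\end{equation}

Recall also that a compact metric space is totally disconnected if and only if it is zero dimensional. The \emph{sum theorem} \cite[Theorem II 2]{HW} states that a separable metric space is zero dimensional if it is a countable union of closed zero dimensional subsets.

\subsection{Maps on Smale spaces}

A \emph{factor map} $\pi:(M,\mu)\to(X,\varphi)$ is a continuous surjection with $\pi\circ\mu=\varphi\circ\pi$. It satisfies $\pi[m,m']=[\pi(m),\pi(m')]$ for all sufficiently close $m$ and $m'$ \cite[Theorem 2.3.2]{put}. It is \emph{s-bijective} if it maps $M^s(m)$ bijectively onto $X^s(\pi(m))$ for every $m$, and \emph{u-bijective} if it does so for unstable sets. As in the introduction of \cite{DKW}, these two terms always refer to factor maps.

\subsection{Dimension groups and homology}

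Krieger's group $D^s(\Sigma,\sigma)$ of a shift of finite type is generated by classes $[E]$, where $E$ is a compact open subset of a stable set, and $[E]$ is additive under disjoint unions (\cite{Kri}, \cite[Section 3.3]{put}). For $\Sigma_G$ it has the following description. Given $x\in\Sigma_G$ and $k\ge0$, we call
\[
\{y\in\Sigma_G \mid y_j=x_j \text{ for all } j\ge -k\}
\quad\text{and}\quad
\{y\in\Sigma_G \mid y_j=x_j \text{ for all } j<k\}
\]
a \emph{stable cylinder of level $k$ at the vertex $i(x_{-k})$} and an \emph{unstable cylinder of level $k$ at the vertex $i(x_k)$}, respectively. The compact open subsets of a stable set are the finite disjoint unions of stable cylinders in it. We have
\[
D^s(\Sigma_G,\sigma)=\varinjlim\,(\Z^{G^0},A_G),\qquad D^u(\Sigma_G,\sigma)=\varinjlim\,(\Z^{G^0},A_G^t),
\]
and in either group a cylinder of level $k$ at $v$ has class $[e_v,k]$, where $e_v$ is the standard basis vector. In the first limit, $[\xi,k]=[A_G\xi,k+1]$, and $[\xi,k]=[\xi',k]$ if and only if $A_G^p\xi=A_G^p\xi'$ for all large $p$.

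Let $\pi$ be a factor map between shifts of finite type. If $\pi$ is s-bijective, it induces a homomorphism defined by $\pi^s[E]=[\pi(E)]$. If $\pi$ is u-bijective, then $\pi^{-1}(E)$ is a finite disjoint union of compact open subsets $E_j$ of stable sets, and $\pi$ induces a homomorphism defined by $\pi^{s*}[E]=\sum_j[E_j]$. See \cite[Theorems 3.4.1 and 3.5.1]{put}; these maps go back to \cite{BMT}. Their mirror images are written $\pi^u$ and $\pi^{u*}$.

For shifts of finite type, Putnam's homology groups $H^s_*$ and $H^u_*$ vanish outside degree zero. In degree zero they are $D^s$ and $D^u$, with the induced maps just described. We need nothing else about the homology theory.

\section{Correspondences}\label{sec:corr}

We write $c$ for the correspondence \eqref{corr} from $(X,\varphi)$ to $(Y,\psi)$, and denote its induced maps by
\[
c^s=\pi_s^s\circ\pi_u^{s*}:H^s_*(X,\varphi)\to H^s_*(Y,\psi),\qquad
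c^u=\pi_u^u\circ\pi_s^{u*}:H^u_*(Y,\psi)\to H^u_*(X,\varphi).
\]

\begin{definition}[{\cite[Definitions 5.9 and 5.11]{DKW}}]\label{defH}
Smale spaces $(X,\varphi)$ and $(Y,\psi)$ are \emph{$H$-equivalent} if there are correspondences $c_1$ from $X$ to $Y$ and $c_2$ from $Y$ to $X$ such that $c_2^sc_1^s$, $c_1^sc_2^s$, $c_1^uc_2^u$ and $c_2^uc_1^u$ are identity maps.
\end{definition}

\subsection{Reduction to shifts of finite type}

The two results of this subsection are known (\cite[Section 2.5]{put}, \cite[Lemma 5.16]{DKW}). We include direct proofs. The sum theorem lets us avoid Putnam's result that s-bijective maps restrict to homeomorphisms of stable sets.

\begin{lemma}\label{dimLemma}
Let $\pi:(M,\mu)\to(X,\varphi)$ be an s-bijective map of Smale spaces.
\begin{enumerate}
\item The fibres of $\pi$ are finite. Hence $M$ is totally disconnected if $X$ is.
\item If $M$ is totally disconnected, then every stable set of $X$ is a zero dimensional subspace of $X$.
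\end{enumerate}
\end{lemma}

\begin{proof}
(1) Let $\delta>0$ be small, and suppose $\pi(m)=\pi(m')$ and $d(m,m')\le\delta$. Then $[m,m']$ lies in $M^s(m)$ and has the same image as $m$, so it equals $m$. By C2 and induction, $d(\mu^{-k}(m),\mu^{-k}(m'))\le\lambda^k\delta$ for all $k\ge0$. Now cover $M$ by $N$ sets of diameter at most $\delta$. If $P$ is a fibre, then so is $\mu^k(P)$, and therefore $P$ is covered by $N$ sets of diameter at most $\lambda^k\delta$. Letting $k\to\infty$ gives $|P|\le N$. If $X$ is totally disconnected, then a connected subset of $M$ lies in a fibre, so it has at most one point.

(2) By \eqref{stableUnion}, $M^s(m)$ is a countable union of compact sets. Each is zero dimensional, and $\pi$ is injective on it and so maps it homeomorphically onto its image. These images have union $X^s(\pi(m))$, and the sum theorem applies.
\end{proof}

\begin{cor}\label{isSFT}
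The middle space of a correspondence to or from a shift of finite type is a shift of finite type. If there are correspondences in both directions between $(X,\varphi)$ and a shift of finite type, then $(X,\varphi)$ is also a shift of finite type.
\end{cor}

\begin{proof}
The first statement follows from Lemma \ref{dimLemma}(1). In the second, one middle space maps s-bijectively onto $X$ and the other u-bijectively. By Lemma \ref{dimLemma}(2), each product $X^u(x,\ep)\times X^s(x,\ep)$ is zero dimensional, and hence so is $X$.
\end{proof}

\subsection{From correspondences to matrices}

\begin{definition}\label{defMatrix}
Let $F$ be a nonnegative integer matrix with $FA_G=A_HF$, and let $n\ge0$. A correspondence $c$ from $(\Sigma_G,\sigma)$ to $(\Sigma_H,\sigma)$ \emph{has matrix $F$ and lag $n$} if
\begin{equation}\label{matrixLag}
c^s[\xi,k]=[F\xi,k+n]\quad\text{and}\quad c^u[\eta,k]=[F^t\eta,k+n]
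\end{equation}
for all $\xi\in\Z^{G^0}$, $\eta\in\Z^{H^0}$ and $k\ge0$.
\end{definition}

It suffices to check \eqref{matrixLag} for $k=0$. Indeed, $\pi_s$ and $\pi_u$ commute with the dynamics, while $\sigma$ raises the level of a stable cylinder by one and $\sigma^{-1}$ does the same for an unstable cylinder.

For each vertex $v$ of $G$ or $H$, fix a stable cylinder $C^s_v$ and an unstable cylinder $C^u_v$ of level $0$ at $v$.

\begin{lemma}\label{countLemma}
Let $E$ be a compact open subset of a stable set of $\Sigma_H$, and let $\nu_n(E)$ be the vector with entries $|E\cap\sigma^n(C^u_w)|$, for $w\in H^0$. For all large $n$ these entries are finite, and
\[
[E]=[\nu_n(E),n],\qquad \nu_{n+1}(E)=A_H\,\nu_n(E).
\]
\end{lemma}

\begin{proof}
By additivity we may assume that $E$ is a cylinder, say of level $k$ at $v$. For $n\ge k$, a point of $E\cap\sigma^n(C^u_w)$ is prescribed except in the coordinates $-n\le j<-k$, where it can follow any path from $w$ to $v$. Thus $\nu_n(E)=A_H^{n-k}e_v$, which gives both formulas.
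\end{proof}

\begin{prop}\label{toMatrix}
Let $c$ be a correspondence from $(\Sigma_G,\sigma)$ to $(\Sigma_H,\sigma)$, and put
\[
(F_n)_{wv}=\big|\{m\in M \mid \pi_s(m)\in\sigma^n(C^u_w) \text{ and } \pi_u(m)\in C^s_v\}\big|
\]
for $w\in H^0$ and $v\in G^0$. For all large $n$, the correspondence $c$ has matrix $F_n$ and lag $n$.
\end{prop}

\begin{proof}
By Corollary \ref{isSFT}, $M$ is a shift of finite type. Write $\pi_u^{-1}(C^s_v)=\bigsqcup_jE_j$ as in the definition of $\pi_u^{s*}$, so that $c^s[e_v,0]=\sum_j[\pi_s(E_j)]$. Since $\pi_s$ is injective on each $E_j$, we have $F_ne_v=\sum_j\nu_n(\pi_s(E_j))$. For large $n$, Lemma \ref{countLemma} shows that $F_n$ has finite entries and that
\[
c^s[e_v,0]=[F_ne_v,n],\qquad F_{n+1}=A_HF_n.
\]
Applying $\mu^{-n}$, we see that $(F_n)_{wv}$ also counts the points $m$ with $\pi_s(m)\in C^u_w$ and $\pi_u(m)\in\sigma^{-n}(C^s_v)$. The mirror image of the argument therefore gives, for large $n$,
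\[
c^u[e_w,0]=[F_n^te_w,n],\qquad F_{n+1}^t=A_G^tF_n^t.
\]
In particular $F_nA_G=F_{n+1}=A_HF_n$.
\end{proof}

\subsection{From matrices to correspondences}

\begin{prop}\label{toCorr}
Let $F$ be a nonnegative integer matrix with no zero row or column, and suppose that $FA_G=A_HF$. For every $n\ge0$ there is a correspondence from $(\Sigma_G,\sigma)$ to $(\Sigma_H,\sigma)$ with matrix $F$ and lag $n$.
\end{prop}

\begin{proof}
\emph{The space.} Take disjoint copies of $G$ and $H$, and draw $F_{wv}$ new edges from each $w\in H^0$ to each $v\in G^0$. Let $M$ be the compact space of paths
\[
m=bfa=\cdots b_{-2}\,b_{-1}\ f\ a_0\,a_1\cdots,
\]
where $b$ is a left-infinite path in $H$, $f$ is a new edge, and $a$ is a right-infinite path in $G$. Since $FA_G=A_HF$, we can fix an endpoint-preserving bijection $fa_0\mapsto b_0f'$ from the paths made of a new edge followed by a $G$-edge to the paths made of an $H$-edge followed by a new edge. Define a homeomorphism of $M$ by making this substitution:
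\[
\mu(\cdots b_{-1}\ f\ a_0\,a_1\cdots)=\cdots b_{-1}\,b_0\ f'\ a_1\cdots.
\]
For $m\ne m'$ put $d(m,m')=2^{-r}$, where $r\ge0$ is least such that $m$ and $m'$ differ in the word $b_{-r}\cdots b_{-1}fa_0\cdots a_{r-1}$. For points at distance at most $1/4$, that is, points sharing $b_{-1}fa_0$, put $[bfa,b'fa']=b'fa$. The first three bracket identities are immediate. The fourth, and C1 and C2 with $\lambda=1/2$, hold because $\mu$ makes the same substitution in two such points, as does $\mu^{-1}$. So $(M,\mu)$ is a Smale space.

\emph{The maps.} Pushing the new edge off to the right leaves a path $\pi_s(m)\in\Sigma_H$, and pushing it off to the left leaves a path $\pi_u(m)\in\Sigma_G$. Formally, $\pi_s(m)_k$ is the last $H$-edge of $\mu^{k+1}(m)$, and $\pi_u(m)_k$ is the first $G$-edge of $\mu^k(m)$. These maps are continuous and intertwine $\mu$ with $\sigma$, and
\begin{equation}\label{pastFuture}
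\pi_s(bfa)_k=b_k \ \text{ for } k<0,\qquad \pi_u(bfa)_k=a_k \ \text{ for } k\ge0.
\end{equation}
As $F$ has no zero row, every left-infinite path in $H$ occurs as $b$. The image of $\pi_s$ is closed and shift invariant, so \eqref{pastFuture} shows that it is all of $\Sigma_H$.

Let $W(m)$ be the set of points having the same $fa$ as $m$. The coordinates $k\ge0$ of $\pi_s(m)$ depend only on $fa$. Together with \eqref{pastFuture}, this shows that
\begin{equation}\label{cylToCyl}
\text{$\pi_s$ maps $W(m)$ bijectively onto a stable cylinder of level $0$ at $i(f)$.}
\end{equation}
Since $M^s(m,1/4)\subset W(m)\subset M^s(m)$, formula \eqref{stableUnion} shows that $M^s(m)$ is the increasing union of the sets $\mu^{-k}(W(\mu^k(m)))$, for $k\ge0$. By \eqref{cylToCyl}, $\pi_s$ maps the $k$th of these sets bijectively onto the set of points agreeing with $\pi_s(m)$ from coordinate $k$ onwards. Hence $\pi_s$ is s-bijective. In the same way, since $F$ has no zero column, $\pi_u$ is a u-bijective factor map. Call the resulting correspondence $c$.

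\emph{The matrix.} By \eqref{pastFuture}, $\pi_u^{-1}(C^s_v)$ consists of the points $bfa$ with one prescribed $a$. It is thus a disjoint union of sets $W(m)$, one for each new edge $f$ ending at $v$. Now \eqref{cylToCyl} gives
\[
c^s[e_v,0]=\sum_{t(f)=v}[e_{i(f)},0]=[Fe_v,0],
\]
and symmetrically $c^u[e_w,0]=[F^te_w,0]$. So $c$ has matrix $F$ and lag $0$. Replacing $\pi_s$ by $\sigma^n\circ\pi_s$ raises the level by $n$ in both formulas.
\end{proof}

\section{Equivalences of Smale spaces}\label{sec:equiv}

\subsection{$H$-equivalence and shift equivalence}\label{sec:H}

\begin{proof}[Proof of Theorem \ref{mainThm}]
By Corollary \ref{isSFT}, $(X,\varphi)$ is a shift of finite type under either hypothesis. We may therefore take $\Sigma=\Sigma_G$ and $X=\Sigma_H$.

Suppose that $c_1$ and $c_2$ are as in Definition \ref{defH}. By Proposition \ref{toMatrix}, they have matrices $R$ and $S$ with a common lag $n$. The identity $c_2^sc_1^s=\id$ says that $[SR\xi,2n]=[\xi,0]=[A_G^{2n}\xi,2n]$ for all $\xi$, and $c_1^sc_2^s=\id$ says the same of $RS$ and $A_H$. Hence, for large $p$,
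\[
A_G^pSR=A_G^{p+2n}\quad\text{and}\quad A_H^pRS=A_H^{p+2n}.
\]
Since $SA_H^p=A_G^pS$, the matrices $A_H^pR$ and $S$ satisfy \eqref{SE} with $l=p+2n$.

Conversely, suppose that $R$, $S$ and $l$ satisfy \eqref{SE}. The products $SR=A_G^l$ and $RS=A_H^l$ have no zero row or column, so neither do $R$ and $S$. Proposition \ref{toCorr} gives a correspondence $c_1$ with matrix $R$ and lag $l$, and a correspondence $c_2$ with matrix $S$ and lag $0$. Then
\[
c_2^sc_1^s[\xi,k]=[A_G^l\xi,k+l]=[\xi,k],\qquad
c_1^uc_2^u[\xi,k]=[(A_G^t)^l\xi,k+l]=[\xi,k].
\]
The other two composites are computed in the same way from $RS=A_H^l$.
\end{proof}

\subsection{Finite equivalence}

A \emph{finite equivalence} is a diagram \eqref{corr} of Smale spaces whose two maps are merely finite-to-one factor maps. Proposition \ref{toCorr} also yields the theorem of Furstenberg and Parry in the form given in \cite{DKW}. Apart from the use of that proposition, the arguments below are classical; compare \cite[Chapter 8]{LM}. Recall that the entropy of $\Sigma_G$ is the logarithm of the spectral radius of $A_G$, which equals $\limsup_n\frac1n\log\tr A_G^n$ \cite[Chapter 4]{LM}.

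\begin{cor}[{\cite{Par}, \cite[Theorem 1.1]{DKW}}]
For irreducible graphs $G$ and $H$, the following are equivalent:
\begin{enumerate}
\item there is a finite equivalence between $(\Sigma_G,\sigma)$ and $(\Sigma_H,\sigma)$;
\item the two shifts have the same entropy;
\item $FA_G=A_HF$ for some nonnegative integer matrix $F\neq0$;
\item there is a correspondence from $(\Sigma_G,\sigma)$ to $(\Sigma_H,\sigma)$.
\end{enumerate}
\end{cor}

\begin{proof}
(1)$\implies$(2). The middle space is totally disconnected, so we may write it as $\Sigma_K$. Let $\pi$ be its map onto $\Sigma_G$, and choose $r\ge1$ so that $\pi(x)_0$ depends only on $x_{-r}\cdots x_r$. Consider two distinct closed paths of length $n\ge r$ in $K$ that share their first $r$ edges and their last $r$ edges. The periodic points they define have distinct images, since otherwise all bi-infinite concatenations of the two paths would lie in one fibre. Thus $\tr A_K^n\le|K^1|^{2r}\tr A_G^n$. As a factor cannot have larger entropy, $\Sigma_K$ and $\Sigma_G$ have the same entropy. The same applies to $\Sigma_H$.

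(2)$\implies$(3). Let $\alpha$ be a positive right Perron eigenvector of $A_H$, and $\beta$ a positive left Perron eigenvector of $A_G$. The eigenvalues agree, so $\alpha\beta$ is a positive real solution of $FA_G=A_HF$. This linear system has rational coefficients, so its rational solutions are dense among its real ones. Choose a positive rational solution and clear denominators.

(3)$\implies$(4). By irreducibility, the intertwining matrix $(I+A_H)^pF(I+A_G)^p$ is positive for large $p$. Apply Proposition \ref{toCorr} to it.

(4)$\implies$(1). This is Lemma \ref{dimLemma}(1).
\end{proof}

\end{document}
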